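\documentstyle[prb,preprint,aps]{revtex}
\begin{document}
\draft
\title{Exact Exponent for Contact Injection into Disordered Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

The current injected over a large barrier into a disordered polymer has been obtained by simulation, or from models that reduce the transport to one dimension. We derive its exponent exactly, in the limit of strong disorder, from the three-dimensional hopping equation. The image force, site filling, and hops and energy correlations of any finite range are included. The exponent is determined by an integral across the barrier of the inverse percolation correlation length. At every field, Schottky emission to the percolation level and transport along straight filaments both give exponentially too little current. We also obtain the dependence on contact area and, in closed form, the factor by which disorder multiplies the Schottky coefficient at high field.

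\end{abstract}

\pacs{PACS: 73.40.Ns, 72.20.Ee, 72.80.Le}

When the barrier at a contact of a polymer light-emitting diode is large, the contact sets the current. Conwell and Wu\cite{cw} argued that the carriers enter polaron levels with a Gaussian spread $\sigma$ and escape by hopping over the image barrier. They obtained the $I$-$V$ characteristic for this case of small injection from a Monte Carlo simulation,\cite{gc} and attributed it mainly to the image force, with disorder also playing an important part.

Later analytic theories are of three kinds. Arkhipov {\em et al.}\cite{ark} average the first jump over the disorder and treat the subsequent escape in the mean potential. Drift-diffusion theories\cite{eo,sm,yam} represent the disorder by a bulk mobility or a transport level. Burin and Ratner\cite{br} let the current flow in independent straight filaments. The three-dimensional problem has been solved numerically.\cite{tut,vdh} The current is found to be filamentary, and van der Holst {\em et al.}\cite{vdh} report good agreement with the straight-filament model for large barriers and strong disorder. To our knowledge no formula has been derived from the three-dimensional equation with control of the error.

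In what follows we derive one, with matching upper and lower bounds. The physical ideas come from the theory of ohmic hopping. A path is limited by its weakest bond,\cite{ahl} and a thin film conducts through rare chains of sites,\cite{ph} so that its conductance per unit area depends on the area.\cite{rr} Closest to our treatment is that of Rodin and Fogler,\cite{rf} who used percolation scaling for the sparse filaments of a uniform film at low bias. At a contact the percolation problem changes with depth, and the thickness to be crossed depends on the field and on the energy of the path.

We take a cubic lattice of spacing $a$, with layers $x=1,\dots,L$ of $N\times N$ sites. Measured from the Fermi level of the metal, the energy of site $i$ is
\begin{equation}
\varepsilon_i=W-eEax_i-\frac{e^2}{4\kappa a x_i}-\sigma\xi_i ,
\end{equation}
where $W$ is the barrier, $E$ the field and $\kappa$ the dielectric constant. As in the small-injection calculation of Ref.\ \onlinecite{cw}, space charge is neglected. The disorder is $\xi_i=\sum_j h_{i-j}\zeta_j$, with independent standard Gaussians $\zeta_j$ on the infinite lattice. The kernel $h\ge0$ has finite range and cubic symmetry, and $\sum h^2=1$. This allows for short-range correlations.\cite{gc2} A hop of length $ar_{ij}$ has the Miller-Abrahams rate
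\begin{equation}
\nu_{ij}=\nu\exp[-2\gamma a(r_{ij}-1)-\max(\varepsilon_j-\varepsilon_i,0)/kT]
\end{equation}
for $r_{ij}\le r_0$, where $r_0\ge1$ is any fixed cutoff. Such a pair $ij$ is called a bond. Apart from $r_{ij}$, distance will mean the largest coordinate difference. We fix an integer $R\ge r_0$ such that sets of sites at distance greater than $R$ depend on different $\zeta$'s. Uncorrelated energies with $r_0=1$ will be called the simple model.

For occupations $p_i$ the net flux from $i$ to $j$ is $\nu_{ij}p_i(1-p_j)-\nu_{ji}p_j(1-p_i)$. The net flux from the metal to a site in the first $R$ layers is $v_i[(1-p_i)\exp(-\varepsilon_i/kT)-p_i]$. We take $v_i=\nu$ for sites of the first layer with $\varepsilon_i\ge0$; the other $v_i\ge0$ are arbitrary. Layer $L$ is a collector, with $p_i=0$, and the fluxes balance at all other sites. Omitting the factors $1-p$ gives the model of independent carriers. Our results hold for both versions and for any steady state.

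The natural parameters are
\begin{equation}
s=\frac{\sigma}{kT},\qquad f=\frac{eEa}{kT},\qquad
\lambda=\frac{e^2kT}{4\kappa a\sigma^2},\qquad g=\frac{2\gamma a}{s}.
\end{equation}
Then $\varepsilon_i=W-\sigma(\phi_i+\xi_i)$, where $\phi_i=\phi(x_i/s)$ and $\phi(y)=fy+\lambda/y$. We write the current density as $J=(e\nu/a^2)\exp(-W/kT)\,G$.

One property of the bulk material is needed. In the infinite lattice, with no field or image force, call a bond open at level $u$ if $\min(\xi_i,\xi_j)-g(r_{ij}-1)\ge u$. Let $b_n(u)$ be the probability that open bonds join the origin to a site at distance at least $n$. The inverse correlation length is
\begin{equation}
m(u)=\lim_{n\to\infty}m_n(u),\qquad m_n(u)=-n^{-1}\ln b_n(u).
\label{mdef}
\end{equation}
For the simple model it is that of ordinary site percolation at concentration $Q(u)$, where $Q(u)$ is the probability that a standard Gaussian exceeds $u$.

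Our main result is the following. Let $s\to\infty$ with $f$ in a compact range of positive values, $\lambda\ge0$ bounded and $g\ge0$ arbitrary. Suppose that $N\ge s$, that $s^2\le L\le s^B$ for some fixed $B$, and that the barrier is large, $W-e^2/4\kappa a\ge\sigma s^{1/2}\ln s$. Then the average over the disorder satisfies
\begin{equation}
\ln\langle G\rangle=s\Psi+O(s^{1/2}\ln s),\qquad
\Psi=\max_\eta\,[\eta-S(\eta)],
\label{main}
\end{equation}
where
\begin{equation}
S(\eta)=\int_0^\infty m(\eta-fy-\lambda/y)\,dy .
\label{S}
\end{equation}
For a single contact of $N^2\sim e^{\alpha s}$ sites, with $\alpha>0$, $f$, $\lambda$ and $g$ fixed,
\begin{equation}
s^{-1}\ln G\to\max\{\eta-S(\eta):\ S(\eta)\le\alpha\}
\label{area}
\end{equation}
in probability. Here $e^{s\eta}$ may be thought of as the conductance of a filament, and $e^{-sS(\eta)}$ as the number of such filaments per site. The scaling keeps the field, the image force and the disorder all at the same order in the exponent. Since Eq.\ (\ref{main}) is uniform in $\lambda$ and $g$, it also covers increasing $\sigma$ at fixed $E$, $T$, $\kappa$ and $\gamma$.

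We begin the derivation with the properties of $m$, adapting standard arguments for independent percolation.\cite{grim} The letters $C$ and $c$ denote positive constants that are uniform over the stated parameters. We use Harris's inequality,\cite{har} according to which increasing events of independent variables are positively correlated. It applies to connection events because $h\ge0$. Considering a straight path, and the origin alone, gives
\begin{equation}
Q(u)^{n+1}\le b_n(u)\le Q(u).
\label{triv}
\end{equation}

Stop a path when it first reaches distance $n$ or more. It then lies in the cube of half-side $n+R$, which has $\Omega_n=(2n+2R+1)^3$ sites. By cubic symmetry there is a site $z$, with first coordinate $n\le z_1<n+R$, that is joined to the origin inside this cube with probability at least $b_n/\Omega_n$. Reflect this event in the plane $x=z_1$. By Harris's inequality the origin is joined to $(2z_1,0,0)$, inside the cube and its mirror image, with probability at least $(b_n/\Omega_n)^2$. We call such a connection a link. Placing links end to end shows that $\limsup_{n'\to\infty}m_{n'}\le m_n+n^{-1}\ln\Omega_n$ for every $n$. Hence the limit (\ref{mdef}) exists, and
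\begin{equation}
b_n(u)\le\Omega_n e^{-nm(u)} .
\label{bup}
\end{equation}

For the opposite inequality, say that a path crosses an interval of layers if it stays in the interval, starts in its first $R$ layers and ends in its last $R$ layers. A crossing contains a crossing of any subinterval of at least $R$ layers. To find it, stop at the first site in the last $R$ layers of the subinterval, and start from the last visit up to that time to its first $R$ layers. Now place in an interval slabs of $n+2R$ layers, separated by gaps of $R$ layers. Different slabs are independent, and a crossing of a slab joins sites at distance greater than $n$. Within a column of $A$ sites per layer, therefore,
\begin{equation}
{\rm Prob}({\rm open\ crossing})\le\prod_{\rm slabs}RA\,b_n(u).
\label{slab}
\end{equation}
If the level varies from layer to layer, this holds with the smallest $u$ in each slab.

A path stopped at distance $n^2$ crosses $n-3R$ such slabs in one of six directions, with $A\le(2n^2+2R+1)^2$. Equation (\ref{slab}) then gives $m_{n^2}\ge(1-3R/n)m_n-Cn^{-1}\ln n$. Iterating over $n,n^2,n^4,\dots$, we obtain
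\begin{equation}
m\ge(1-6R/n)\,m_n-Cn^{-1}\ln n,\qquad n\ge12R.
\label{mlow}
\end{equation}
When $u$ is bounded above, so is $m_n$, by Eq.\ (\ref{triv}). In that case
\begin{equation}
{\rm Prob}({\rm link})\ge n^{-C}e^{-2nm(u)} .
\label{link}
\end{equation}
Setting $n=12R$ in Eq.\ (\ref{mlow}) and using Eq.\ (\ref{triv}) also gives $m(u)\ge cu^2-C$ for $u\ge0$. For all $u$ we have $m(u)\le-\ln Q(u)$.

Site percolation with a finite range of dependence has an infinite cluster when the concentration is close enough to one.\cite{lss} The nondecreasing function $m$ therefore vanishes below a finite level $u_c$ and is positive above it. For the simple model $Q(u_c)$ is the percolation threshold,\cite{ab} numerically 0.3116,\cite{lz} so that $u_c\simeq0.49$.

The minimum of $\phi$ is $\phi_0=2\sqrt{\lambda f}$. The interval on which $\phi\le t$ has length $w(t)=(t^2-\phi_0^2)^{1/2}/f$ for $t\ge\phi_0$, and we put $w=0$ otherwise. Thus $S(\eta)=\int w(\eta-u)\,dm(u)$. It follows that $S$ is continuous, vanishes for $\eta\le u_c+\phi_0$ and increases strictly thereafter. The range $1\le y\le2$ in Eq.\ (\ref{S}) shows that it grows at least quadratically, so the maximum in Eq.\ (\ref{main}) is attained at bounded $\eta$.

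We will use links and slabs with $n=\ell$, the integer part of $s^{1/2}\ln s$. For bounded $\eta$ the function $m(\eta-\phi(x/s))$ is bounded, vanishes for $x>Cs$, and has integral $sS(\eta)$ over $x$. The set on which it exceeds any given value is an interval, because $\phi$ is convex. Replacing it by its largest or smallest value in windows of length $O(\ell)$ therefore changes the integral by only $O(\ell)$. We refer to this as the window estimate.

Next we put the hopping equation in the form of a network. No site has $p_i=1$, since flux balance would then require the same of its neighbors, and eventually of the collector. Define $\psi_i$ by $p_i/(1-p_i)=\psi_i\exp(-\varepsilon_i/kT)$. In units of $\nu\exp(-W/kT)$ the flux is
\begin{eqnarray}
F_{ij}&=&(1-p_i)(1-p_j)\,e^{sd_{ij}}(\psi_i-\psi_j),\label{flux}\\
d_{ij}&=&\min(\phi_i+\xi_i,\phi_j+\xi_j)-g(r_{ij}-1).
\end{eqnarray}
For independent carriers every factor $1-p$ is omitted. The collector has $\psi=0$. The metal is a node with $\psi=1$ and no factor $1-p$, and its bond to a site with $v_i=\nu$ has $d=\phi_i+\xi_i$. Every other $\psi_i$ is a weighted mean of its neighbors, so $0\le\psi_i\le1$ and $|F_{ij}|\le e^{sd_{ij}}$. Flux balance also gives, for any function $H$,
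\begin{equation}
\sum_{\rm bonds}F_{ij}\,[H(\psi_i)-H(\psi_j)]=N^2G\,[H(1)-H(0)].
\label{sum}
\end{equation}
The sum includes the bonds to the metal. If $H$ is nondecreasing, no term is negative.

To obtain a lower bound on the current, fix a bounded $\eta$ and consider a column of half-width $\ell+R$ perpendicular to the contact. We call it good if four conditions hold.

(i) The sites on its axis in layers $1$ to $\ell+R+1$ have $\xi\ge\eta$.

(ii) From the last of these, links with $n=\ell$ run end to end along the axis until one ends in a layer $X\ge s\ln s$. The link starting in layer $x$ is taken at the largest value of $u=\eta-\phi$ in layers $x-\ell-R$ to $x+3\ell+3R$. Its bonds then have $d\ge\eta$.

(iii) The sites on the axis with $x\ge X$ have $\xi\ge-(f/2)\ln s$.

(iv) No site of the column has $\xi>\ell/2$.

Condition (i) has probability $e^{-O(\ell)}$. There are $O(s^{1/2})$ links, so by Eq.\ (\ref{link}) and the window estimate (ii) has probability at least $\exp[-sS(\eta)-O(\ell)]$. Condition (iii) fails with probability at most $LQ((f/2)\ln s)$, which tends to zero. These three events are increasing. Condition (iv) fails with probability at most $s^Ce^{-\ell^2/8}$, which is negligible beside $e^{-Cs}$. Therefore
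\begin{equation}
{\rm Prob}({\rm good})\ge\exp[-sS(\eta)-O(\ell)].
\label{good}
\end{equation}

A good column contains a walk from the metal to the collector, in two parts. The first part reaches the axis at layer $X$ in at most $s^3$ steps, each with $d\ge\eta$, and stays in $x\le2s\ln s$. The second part follows the axis. Assign numbers $\tau$ to the successive points of the walk, starting with $\tau=1$ at the metal. Let $\ln\tau$ decrease by $s^{-3}$ at each step of the first part, and by $f$ at each step of the second. At every polymer site of the walk, for large $s$,
\begin{equation}
\ln\tau_i+s(\phi_i+\xi_i)\le s(\lambda s+2f\ln s+\ell/2)\le W/kT,
\end{equation}
the last inequality following from our condition on $W$. Thus $\psi_i=\tau_i$ would correspond to $1-p_i\ge1/2$. In the first part the bound holds without the term $\ln\tau_i$, so the first site has $\varepsilon_i\ge0$ and $v_i=\nu$.

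The walk begins with $\psi=\tau$ and ends with $\psi<\tau$. It must therefore have a step $i\to j$ with $\psi_i\ge\tau_i$ and $\psi_j<\tau_j$. The flux increases with $p_i$ and decreases with $p_j$, so on this step
\begin{equation}
F_{ij}\ge{\textstyle\frac14}\,e^{sd_{ij}}(\tau_i-\tau_j)\ge s^{-4}e^{s\eta}.
\end{equation}
In the first part the last inequality follows from $\tau_j\ge e^{-1}$. In the second part it follows from $sd_{ij}\ge fx_i-(f/2)s\ln s$ and $\ln\tau_i\ge-1-f(x_i-X)$, whose sum is at least $(f/2)s\ln s-1$.

Now take $H(\psi)=\max(\ln\psi,-1-fL)$ in Eq.\ (\ref{sum}). On the step just found $H$ falls by at least $s^{-3}$. If there are $M$ disjoint good columns, then
\begin{equation}
G\ge\frac{M}{N^2}\,\frac{e^{s\eta}}{s^7(1+fL)} .
\label{lower}
\end{equation}
The sample holds at least $N^2/s^2$ columns spaced widely enough to be independent. Averaging with Eq.\ (\ref{good}) and choosing the best $\eta$ gives $\ln\langle G\rangle\ge s\Psi-O(\ell)$.

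For the upper bound we construct a cut, that is, a set of bonds meeting every path from the metal to the collector. The total flux $N^2G$ cannot exceed the sum of $e^{sd}$ over a cut. It is not enough to cut each path at its weakest bond. On either side of the barrier the open bonds percolate, and the weakest bond may lie arbitrarily far from the rare place where the path crosses the barrier. We therefore cut only in zones where the clusters are small.

Define $\eta_0$ by $S(\eta_0)=\ell/s$, and let $\eta_q=\eta_0+q/s$ for $q=0,1,2,\dots$. Let $Z_q$ be the set of layers in which $m(\eta_q-\phi(x/s))\ge1/s$. The $Z_q$ are increasing intervals of at most $C(s+q)$ layers. For large $s$ the zone $Z_0$ has more than $R$ layers, since $sS(\eta_0)=\ell$. For large $q$ the zone $Z_q$ is the whole sample. By a $q$-cluster we mean a cluster of bonds in $Z_q$ with $d\ge\eta_q$. The cut consists of the following classes. Class $0$ contains all bonds in $Z_0$ with $d<\eta_1$. Class $q\ge1$ contains those bonds in $Z_q$ with $d<\eta_{q+1}$ that have an end in a $q$-cluster containing a crossing of $Z_{q-1}$.

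To see that this is a cut, take any path through the polymer from the first $R$ layers to the collector. Working down from large $q$, choose nested subpaths $\Gamma_q\supset\Gamma_{q-1}\supset\dots\supset\Gamma_0$, with $\Gamma_q$ crossing $Z_q$. Let $q$ be the smallest index for which $\Gamma_q$ has a bond with $d<\eta_{q+1}$. If $q=0$, that bond is in class $0$. Otherwise every bond of $\Gamma_{q-1}$ has $d\ge\eta_q$. Among the bonds of $\Gamma_q$ with $d<\eta_{q+1}$, take one lying in $\Gamma_{q-1}$, or else nearest to it along the path. The bonds in between lie in $Z_q$ and have $d>\eta_q$. The chosen bond is therefore in class $q$.

Let $P_q$ be the largest probability, over sites of $Z_q$, that the $q$-cluster of the site contains a crossing of $Z_{q-1}$, and put $P_0=1$. We have shown that
\begin{equation}
\langle G\rangle\le C\sum_{q\ge0}(s+q)\,e^{s\eta_{q+1}}P_q .
\label{upper}
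\end{equation}
All bonds of a $q$-cluster are open at a common level for which $m\ge1/s$. By Eq.\ (\ref{bup}) the cluster reaches distance $D=(s+q)^3$ with probability at most $\Omega_De^{-D/s}$. If it does not, the crossing lies in a column with $A\le(2D+1)^2$. Equations (\ref{bup}) and (\ref{slab}), with $n=\ell$, then give
\begin{equation}
P_q\le(s+q)^Ce^{-(s+q)^2}+\prod_{\rm slabs}(s+q)^Ce^{-\ell m_{\rm slab}} .
\label{Pq}
\end{equation}
Here $m_{\rm slab}$ is the smallest value of $m(\eta_{q-1}-\phi)$ in the slab, and any set of separated slabs in $Z_{q-1}$ may be used.

Let $\bar\eta$ be a large constant. For $\eta_q\le\bar\eta$ we fill $Z_{q-1}$ with slabs. There are $O(s/\ell)$ of them, so the prefactors and the gaps change the exponent by $O(s^{1/2})$. The layers outside $Z_{q-1}$ contribute $O(1)$ to $sS(\eta_{q-1})$. By the window estimate,
\begin{equation}
P_q\le\exp[-sS(\eta_{q-1})+O(\ell)],\qquad\eta_q\le\bar\eta .
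\label{Pa}
\end{equation}
For $\eta_q>\bar\eta$ we use only the layers $s\le x\le2s$. There $\phi\le2f+\lambda$, so these layers belong to $Z_{q-1}$ and have $m\ge c\eta_q^2$. Since $s+q$ is now comparable with $s\eta_q$,
\begin{equation}
P_q\le\exp(-cs\eta_q^2),\qquad\eta_q>\bar\eta ,
\label{Pb}
\end{equation}
with $c$ independent of $\bar\eta$. These terms of Eq.\ (\ref{upper}) are negligible if $\bar\eta$ is large enough. Each of the other $O(s)$ terms is at most $\exp[s\Psi+O(\ell)]$, the term $q=0$ because $\eta_0\le\Psi+\ell/s$. This proves Eq.\ (\ref{main}).

The same estimates give Eq.\ (\ref{area}). If $S(\eta)<\alpha$, the number $M$ in Eq.\ (\ref{lower}) is binomial with a mean that tends to infinity. It exceeds half its mean with probability tending to one, and then $s^{-1}\ln G\ge\eta-S(\eta)-o(1)$. Conversely, let $S(\eta')>\alpha$. By Eqs.\ (\ref{Pa}) and (\ref{Pb}), with $\bar\eta$ large enough, the expected number of bonds in the classes with $\eta_{q-1}\ge\eta'$ tends to zero. Markov's inequality for the remaining classes gives $s^{-1}\ln G\le\max_{\eta\le\eta'}[\eta-S(\eta)]+o(1)$ with probability tending to one. Equation (\ref{area}) follows because $S$ is continuous, and strictly increasing where positive. In particular, a contact has the exponent of the average current precisely when $\alpha\ge S(\eta^*)$, where $\eta^*$ is the smallest maximizer in Eq.\ (\ref{main}).

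We now compare Eq.\ (\ref{main}) with the earlier theories. For large $W$, disorder multiplies the number of carriers entering the polymer by $\exp(s^2/2)$, as if the barrier were lowered by $\sigma^2/2kT$.\cite{cw} An escape probability calculated in the mean potential\cite{ark} passes this factor on to the current. Equation (\ref{main}) has no term of order $s^2$, so the factor is cancelled by return to the metal. This is in line with the much reduced yield found in the simulation.\cite{cw,gc}

Schottky emission to the percolation level corresponds to the exponent $u_c+\phi_0$. This is correct in the limit $f\to0$, but at no finite field:
\begin{equation}
\lim_{f\to0}\Psi=u_c,\qquad\Psi>u_c+2\sqrt{\lambda f}\quad\mbox{for every }f>0.
\label{strict}
\end{equation}
For the limit, fix $t>0$ and let $\eta\ge u_c+2t$. For small $f$ the interval on which $\phi\le(\eta-u_c)/2$ has length at least $(\eta-u_c)/4f$, and on it $m\ge m(u_c+t)>0$. Hence $S(\eta)\ge\eta-u_c$ for small $f$, and $u_c\le\Psi\le u_c+2t$.

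For the strict inequality we use the argument by which Chayes {\em et al.}\cite{ccfs} bounded the correlation length exponent. By Eq.\ (\ref{bup}), $b_n(u_c-t)\ge1/\Omega_n$. The event concerned depends on at most $Cn^3$ of the $\zeta_j$, and adding $2t/\sum h$ to each of them raises the relevant $\xi_i$ by $2t$. The Schwarz inequality for this shift of the Gaussian measure gives
\begin{equation}
b_n(u_c-t)^2\le b_n(u_c+t)\exp(Cn^3t^2).
\end{equation}
Taking $n\simeq t^{-2/3}$ and using Eq.\ (\ref{bup}) again, we find $m(u_c+t)\le Ct^{2/3}\ln(1/t)$ for small $t$. Therefore
\begin{equation}
S(u_c+\phi_0+t)\le w(\phi_0+t)\,m(u_c+t)\le Ct^{7/6}\ln(1/t)<t ,
\end{equation}
which proves Eq.\ (\ref{strict}). It also follows that $S(\eta^*)>0$, so the optimal filaments are exponentially rare at every field.

Straight filaments give too little current as well. In the simple model an isolated straight chain carries at most $\exp[s\min_i(\phi_i+\xi_i)]$. The average of this quantity is $s\int e^{s\eta}\prod_xQ(\eta-\phi(x/s))\,d\eta$. By Laplace's method it is at most $\exp[s\Psi_1+o(s)]$, where $\Psi_1$ is obtained from Eqs.\ (\ref{main}) and (\ref{S}) on replacing $m$ by $-\ln Q$. Now $m\le-\ln Q$ everywhere, and $m=0<-\ln Q$ below $u_c$. The replacement thus increases $S$ strictly at every $\eta$, and $\Psi_1<\Psi$ for all $f$ and $\lambda$.

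At high field $\Psi$ can be found in closed form for the simple model. Counting self-avoiding paths gives $b_n\le6\cdot5^{n-1}Q^{n+1}$, so that $-\ln(5Q)\le m\le-\ln Q$. Hence $m(u)$ differs from $\frac12\max(u,0)^2$ by $O(\ln(2+|u|))$, and both vanish for sufficiently negative $u$. Let $S_0$ be the integral (\ref{S}) formed with the latter function. Both $S$ and $S_0$ exceed $c\eta^3/f$ for $\eta\ge C\sqrt f$, so only $\eta=O(\sqrt f)$ matters. The range of $y$ is then $O(f^{-1/2})$, and $S-S_0=O(f^{-1/2}\ln f)$. Substituting $y=(\lambda/f)^{1/2}e^t$ and $\eta=\phi_0\cosh\theta$, we obtain
\begin{eqnarray}
S_0&=&\lambda\phi_0\int_{-\theta}^{\theta}(\cosh\theta-\cosh t)^2\cosh t\,dt\nonumber\\
&=&2\lambda\phi_0\,(\sinh\theta+{\textstyle\frac13}\sinh^3\theta-\theta\cosh\theta),
\end{eqnarray}
and $dS_0/d\eta=\lambda(\sinh2\theta-2\theta)$. Since $S_0$ is convex, $\eta-S_0$ is largest where this derivative is one. Thus, as $f\to\infty$ at fixed $\lambda$,
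\begin{equation}
\Psi=2K\sqrt{\lambda f}+O(f^{-1/2}\ln f),
\end{equation}
with
\begin{equation}
K={\textstyle\frac43}\lambda\sinh^3\theta,\qquad\lambda(\sinh2\theta-2\theta)=1 .
\label{K}
\end{equation}

The field does not appear in Eq.\ (\ref{K}). The leading term of $s\Psi$ is therefore $K(e^3E/\kappa)^{1/2}/kT$, which is the Schottky law with its coefficient multiplied by $K>1$. For $\lambda\gg1$ we have $K\to1$, and the image force determines the characteristic, as proposed in Ref.\ \onlinecite{cw}. For $\lambda\to0$ the leading term becomes $\frac23\sigma(2eEa)^{1/2}/(kT)^{3/2}$, the value for straight filaments with no image force. A linear plot of $\ln J$ against $\sqrt E$ is thus not in itself evidence that the image force dominates. For $\sigma=0.1$\ eV, $a=1$\ nm, $\kappa=3$ and $kT=0.025$\ eV, we have $\lambda=0.3$ and a limiting factor $K\simeq1.5$.

These results concern the exponent only. At room temperature $s$ is typically 3 to 6, and the remainder in Eq.\ (\ref{main}) need not be small. There is therefore no conflict with the numerical success of the straight-filament model at particular parameters.\cite{vdh} We have not treated the long-range correlations of dipolar disorder, or ohmic contacts, where space charge limits the current.

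In summary, we have determined the strong-disorder exponent of the injection-limited current in the three-dimensional disorder model, both for the average and for a contact of finite area. The disorder enters through a single function, the percolation correlation length. It does not lower the barrier by $\sigma^2/2kT$. The current is nevertheless exponentially larger, at every field, than that given by emission to the percolation level or by straight filaments. For uncorrelated energies and nearest-neighbor hops the exponent takes the Schottky form at high field, with the enhanced coefficient of Eq.\ (\ref{K}).

\end{document}
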